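\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\herm}[2]{\langle #1,#2\rangle_{\C}}

\begin{document}

\title{A short proof of the curvature characterization\\ of gauge balls in $\Hn$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small Guidi, Martino and Tralli characterized the gauge spheres of the Heisenberg group $\Hn$ by their horizontal mean curvature, among surfaces of $\mathbb{H}^1$ whose characteristic points lie on the vertical axis and among umbilic hypersurfaces for $n\geq 2$. We prove both theorems by one short and self-contained argument, based on a monotone quantity along the characteristic curves.}

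\section{Introduction}

We realize the Heisenberg group $\Hn$ as $\C^n\times\R$, with points $\xi=(z,t)$, $z=x+iy$, and product
$$
(z,t)\circ(z',t')=\left(z+z',\,t+t'+2\ip{iz}{z'}\right),
$$
where $\ip{\cdot}{\cdot}$ is the Euclidean scalar product of $\C^n=\R^{2n}$. We write $r=|z|$ for the distance from the vertical axis $L_v=\{z=0\}$. The gauge and the \emph{gauge balls} are
$$
\rho(\xi)=(r^4+t^2)^{\frac14},\qquad B_R(\xi_0)=\{\xi\in\Hn\,:\,\rho(\xi_0^{-1}\circ\xi)<R\}.
$$
These balls come from harmonic analysis \cite{KV}. A power of $\rho$ gives the fundamental solution of the subLaplacian \cite{Fo}, and gauge balls are singled out by a weighted mean value property \cite{Ga,La}. For characterizations through overdetermined problems, see \cite{MT,GV}. Their boundaries do not have constant horizontal mean curvature. That property belongs to the Pansu spheres, for which rigidity theorems were proved in the rotationally invariant class \cite{RR06}, in $\mathbb{H}^1$ \cite{RR08}, in the umbilic class \cite{CCHY18,CCHY16}, and recently under a stability assumption \cite{CKL}.

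\vskip 0.4cm

The horizontal mean curvature $H_M$ of a gauge sphere $M$ centered on $L_v$ is a constant multiple of $r$. Guidi, Martino and Tralli proved the following two converse statements in \cite[Theorems 1.1 and 1.2]{GMT}. We keep their conventions, which are recalled in Section \ref{sec2}. In particular $S_M$ is the set of characteristic points of $M$, and \emph{closed} means compact and without boundary.

\begin{theorem}\label{main}
Let $M\subset\mathbb{H}^1$ be a smooth, closed, connected, orientable surface with $S_M\subseteq L_v$. If $H_M=cr$ on $M\smallsetminus S_M$ for a constant $c\neq0$, then $c>0$ and $M=\partial B_R(0,t_0)$ for some $t_0\in\R$, with $R=\sqrt{3/c}$.
\end{theorem}

For $n\geq 2$ umbilicity is required, and nothing is assumed on $S_M$.

\begin{theorem}\label{mainumb}
Let $n\geq2$, and let $M\subset\Hn$ be a smooth, closed, connected, orientable, umbilic hypersurface. If $H_M=cr$ on $M\smallsetminus S_M$ for a constant $c\neq0$, then $c>0$ and $M=\partial B_R(0,t_0)$ for some $t_0\in\R$, with $R=\sqrt{\frac{2n+1}{(2n-1)c}}$.
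\end{theorem}

The proofs in \cite{GMT} rest on a first integral of the characteristic curves, and the main task is to show that it vanishes. There one first proves $c>0$, and then excludes the two signs of the first integral separately, one of them by computing the loss of height over a period. A further argument shows that the curves reach $S_M$, and the limit of an angle at the endpoint identifies the sphere. This is done for $n=1$ and again for $n\geq2$, where the Codazzi system of \cite[Proposition 4.2]{CCHY18} and \cite[Theorem B]{CCHY16} are also needed. Under a symmetry assumption, the result was extended to groups of Heisenberg type in \cite[Proposition 6.3]{GV}.

We replace this analysis by one identity. In both theorems the horizontal normal has the form $e^{i\theta}z/r$, and along the characteristic curves
\begin{equation}\label{key}
\frac{d}{ds}\left(\sin\theta-\frac{(2n-1)c}{2}\,t\right)=(2n-1)\,\frac{\cos^2\theta}{r}\geq0 .
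\end{equation}
Whatever the sign of $c$, this forces every curve to approach the axis, where the first integral tends to zero. No case distinction, integration or limit of $\theta$ is needed, and all dimensions are treated together. Umbilicity is used only to obtain the form of the normal.

The angle $\theta$, the functions $\varphi,\psi$ in \eqref{functions} and their derivatives are taken from \cite{GMT}, as is the idea of differentiating $H_M=cr$ in the complex tangent directions. The passage from \eqref{key} to Lemma \ref{lemaxis} is the classical invariance argument for Lyapunov functions \cite{LaS}. Lemma \ref{codazzi} is a part of \cite[Proposition 4.2]{CCHY18}. We include a direct proof of it, so that no result from these papers is assumed.

Section \ref{sec2} contains the definitions and two preliminary lemmas. In Section \ref{sec3} we prove one rigidity statement for all $n\geq1$, Proposition \ref{core}, and deduce from it Theorem \ref{main}, Theorem \ref{mainumb} and the cylindrically symmetric case.

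\section{Definitions and preliminaries}\label{sec2}

The horizontal distribution $\HH$ is spanned by
$$
X_j=\partial_{x_j}-2y_j\partial_t,\qquad Y_j=\partial_{y_j}+2x_j\partial_t,\qquad j=1,\dots,n.
$$
We use the Riemannian metric for which these fields and $T=\partial_t$ are orthonormal, and denote by $\mathcal{P}_H$ the orthogonal projection onto $\HH$. Vector fields act on $\C^n$-valued functions componentwise. A horizontal vector $V=\sum_j(a_jX_j+b_jY_j)$ is identified with $V(z)=a+ib\in\C^n$. This is an isometry, and it turns the complex structure $J$ of $\HH$ into multiplication by $i$. We put $\herm{u}{v}=\sum_ju_j\bar v_j$, so that $\ip{u}{v}=\operatorname{Re}\herm{u}{v}$.

The distribution $\HH$ is the kernel of $\omega=dt-2\ip{iz}{dz}$, and $d\omega=-4\sum_jdx_j\wedge dy_j$. Hence
\begin{align}
V(t)&=2\ip{iz}{V}&&\text{if $V$ is horizontal},\label{dt}\\
\omega([V,W])&=4\ip{iV(z)}{W(z)}&&\text{if $\omega(V)$ and $\omega(W)$ are constant}.\label{bracket}
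\end{align}

Let $M\subset\Hn$ be a closed connected hypersurface with outward unit normal $N$. Its characteristic set is $S_M=\{\xi\in M:T_\xi M=\HH_\xi\}=\{\mathcal{P}_HN=0\}$. As in \cite{GMT}, \emph{smooth} means that $M$ is a $C^2$ submanifold which is $C^\infty$ outside $S_M$. On $M\smallsetminus S_M$ we set
$$
\nu=\frac{\mathcal{P}_HN}{|\mathcal{P}_HN|},\qquad\eta=-i\nu,\qquad\alpha=\frac{2\ip{N}{T}}{|\mathcal{P}_HN|},\qquad\HH^0=\{V\in\HH:\herm{V}{\nu}=0\}.
$$
Thus $\HH\cap TM=\R\eta\oplus\HH^0$, and this space has dimension
$$
m=2n-1.
$$
The integral curves of $\eta$ are the \emph{characteristic curves}. We regard the horizontal normal $\nu$ as a map into $\C^n$. The Levi-Civita derivatives of the fields $X_j,Y_j$ along each other are vertical, so $V(\nu)=\mathcal{P}_H(\nabla_V\nu)$ for $V\in\HH\cap TM$. The definitions of \cite[Section 2]{GMT} therefore read as follows.

\begin{definition}[horizontal mean curvature]\label{defH}
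On $M\smallsetminus S_M$ we let $H_M=\frac1m\sum_{j=1}^m\ip{E_j(\nu)}{E_j}$, where $E_1,\dots,E_m$ is an orthonormal basis of $\HH\cap TM$.
\end{definition}

\begin{definition}[umbilic hypersurface]\label{defumb}
For $n\geq2$, $M$ is umbilic if there are real functions $k,l$ on $M\smallsetminus S_M$ such that the horizontal shape operator $A_M(V)=V(\nu)-\alpha(iV-\ip{\eta}{V}\nu)$ satisfies $A_M(\eta)=l\eta$ and $A_M(Z)=kZ$ for $Z\in\HH^0$. Equivalently, with $\lambda=k+i\alpha$,
\begin{equation}\label{umb}
\eta(\nu)=l\eta,\qquad Z(\nu)=\lambda Z\quad\text{for }Z\in\HH^0.
\end{equation}
In this case $k$ and $l$ are smooth, and $mH_M=l+(m-1)k$.
\end{definition}

\begin{example}\label{ex}
The horizontal gradient of a function of the form $v(r^2,t)$ is $2(v_1+iv_2)z$, where $v_1,v_2$ are the partial derivatives of $v$. In particular, on $\partial B_R(0,t_0)=\{r^4+(t-t_0)^2=R^4\}$ we have
$$
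\nu=\frac{r^2+i(t-t_0)}{R^2}\,\frac zr\qquad\text{for }r>0.
$$
\end{example}

\begin{lemma}\label{finite}
If $H_M=cr$ on $M\smallsetminus S_M$ with $c\neq0$, then $M\cap L_v$ is finite.
\end{lemma}
\begin{proof}
Let $\xi\in M\cap L_v$. Since $\dim M\geq2$, some curve in $M$ through $\xi$ has $z'(0)\neq0$. Along it $r=|z'(0)|\,|s|+o(s)$ is not differentiable. As $H_M$ is smooth on the open set $M\smallsetminus S_M$, we must have $\xi\in S_M$. Then $T_\xi M=\C^n\times\{0\}$ is transversal to $L_v$, so $\xi$ is isolated in the compact set $M\cap L_v$.
\end{proof}

The next lemma is needed only for Theorem \ref{mainumb}.

\begin{lemma}\label{codazzi}
If $n\geq 2$ and $M$ is umbilic, then $Z(k)=Z(l)=0$ for all $Z\in\HH^0$.
\end{lemma}
\begin{proof}
We work locally in $M\smallsetminus S_M$. Consider the $\C^n$-valued $1$-form $\beta=d\nu-\lambda\,dz$. By \eqref{umb}, it vanishes on $\HH^0$ and $\beta(\eta)=-i(l-\lambda)\nu$. Since $d\beta=-d\lambda\wedge dz$, any two tangent fields satisfy
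\begin{equation}\label{dbeta}
\beta([V,W])=V(\beta(W))-W(\beta(V))+V(\lambda)W(z)-W(\lambda)V(z).
\end{equation}
Fix a unit section $Z$ of $\HH^0$ and write $e=Z(z)$. From $\herm{e}{\nu}=0$ we get
\begin{equation}\label{de}
\herm{V(e)}{\nu}=-\herm{e}{V(\nu)}\qquad\text{for every tangent }V.
\end{equation}

\noindent{\it Step I.} Let $W$ be a tangent field such that $\omega(W)$ is constant, $W(z)=\mu\nu$ and $\beta(W)=p\nu+qe$, for complex functions $\mu,p,q$. By \eqref{bracket} the tangent field $[Z,W]$ is horizontal, so it equals $g\eta$ modulo $\HH^0$ for a real function $g$. We claim that
\begin{equation}\label{two}
Z(\mu)+\bar q=-ig,\qquad Z(p)-\bar\lambda q+\mu Z(\lambda)=-ig(l-\lambda).
\end{equation}
Indeed, the right-hand sides are the Hermitian products with $\nu$ of $[Z,W](z)$ and of $\beta([Z,W])$. The left-hand sides are the same products, computed from
$$
[Z,W](z)=Z(\mu\nu)-W(e),\qquad\beta([Z,W])=Z(p\nu+qe)+\mu Z(\lambda)\nu-W(\lambda)e,
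$$
by means of \eqref{de}, $Z(\nu)=\lambda e$ and $W(\nu)=(p+\lambda\mu)\nu+qe$.

\noindent{\it Step II.} Take $W=\eta$, so that $\mu=-i$, $p=-i(l-\lambda)$, $q=0$. The first equation in \eqref{two} gives $g=0$, and the second gives $Z(l)=0$.

\noindent{\it Step III.} Let $Z'=JZ$, and let $W$ be $[Z,Z']$ minus the section of $\HH^0$ for which $W(z)\in\C\nu$. By \eqref{bracket}, \eqref{dbeta} and \eqref{de},
$$
\omega(W)=4,\quad p=0,\quad q=iZ(\lambda)-Z'(\lambda),\quad\mu=\herm{Z(ie)-Z'(e)}{\nu}=-2i\bar\lambda .
$$
After conjugating the first equation, \eqref{two} becomes
$$
q+2iZ(\lambda)=ig,\qquad\bar\lambda\,(q+2iZ(\lambda))=ig(l-\lambda).
$$
Hence $(l-2k)g=0$. On the open set $\{l\neq2k\}$ we thus have $g=0$, that is, $Z'(\lambda)=3iZ(\lambda)$. The same identity for $Z'$ in place of $Z$ yields $-Z(\lambda)=3iZ'(\lambda)=-9Z(\lambda)$, and so $Z(k)=\operatorname{Re}Z(\lambda)=0$. In the interior of $\{l=2k\}$ we have $Z(k)=0$ by Step II. The union of these two open sets is dense, and continuity completes the proof.
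\end{proof}

\section{Rigidity results}\label{sec3}

Throughout this section $M\subset\Hn$ is smooth, closed and connected, and $H_M=cr$ on $M\smallsetminus S_M$ with $c\neq0$. We put
$$
U=M\smallsetminus L_v,\qquad a=\frac{mc}{m+2}=\frac{2n-1}{2n+1}\,c .
$$

\subsection{The case of $\mathbb{H}^1$, and of an aligned normal}

In this subsection $n\geq1$ is arbitrary, and we assume that
\begin{equation}\label{aligned}
U\cap S_M=\emptyset\qquad\text{and}\qquad\nu\in\C z\ \text{ at every point of }U. \tag{A}
\end{equation}
We can then write $\nu=e^{i\theta}z/r$ on $U$. The angle $\theta$ is defined modulo $2\pi$, so $\cos\theta$, $\sin\theta$ and $d\theta$ are globally defined and smooth on $U$. Consider the functions
\begin{equation}\label{functions}
\varphi=ar^{m+2}-r^m\cos\theta,\qquad\psi=at-\sin\theta,\qquad\Lambda=\sin\theta-\frac{mc}{2}\,t .
\end{equation}
In the notation of \cite{GMT}, the first two are $|\xi^H|^{2n-2}\varphi_h$ and $\varphi_v$.

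\begin{lemma}\label{lemode}
If \eqref{aligned} holds, then on $U$ we have
\begin{gather}
\eta(r)=\sin\theta,\qquad\eta(t)=-2r\cos\theta,\qquad\eta(\theta)=m\left(\frac{\cos\theta}{r}-cr\right),\label{ode}\\
\eta(\varphi)=0,\qquad\eta(\psi)=\frac{m\cos\theta}{r^{m+1}}\,\varphi,\qquad\eta(\Lambda)=\frac{m\cos^2\theta}{r}.\label{three}
\end{gather}
\end{lemma}
\begin{proof}
The first two formulas follow from $\eta(z)=-ie^{i\theta}z/r$ and \eqref{dt}. For a unit vector $V\in\HH\cap TM$, differentiating $\nu=e^{i\theta}z/r$ gives
$$
V(\nu)=\left(iV(\theta)-\frac{V(r)}{r}\right)\nu+\frac{e^{i\theta}}{r}V,\quad\text{so}\quad\ip{V(\nu)}{V}=-V(\theta)\ip{\eta}{V}+\frac{\cos\theta}{r}.
$$
Summing over an orthonormal basis we get $mH_M=-\eta(\theta)+m\cos\theta/r$, which is the third formula. From \eqref{ode} and $(m+2)a=mc$ we now obtain
\begin{align*}
\eta(\varphi)&=r^m\sin\theta\left(mcr-\frac{m\cos\theta}{r}+\eta(\theta)\right)=0,\\
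\eta(\psi)&=-\cos\theta\,\big(2ar+\eta(\theta)\big)=m\cos\theta\left(ar-\frac{\cos\theta}{r}\right),\\
\eta(\Lambda)&=\cos\theta\,\big(\eta(\theta)+mcr\big)=\frac{m\cos^2\theta}{r}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemaxis}
If \eqref{aligned} holds, the closure of every maximal integral curve of $\eta$ in $U$ meets $L_v$.
\end{lemma}
\begin{proof}
Otherwise the closure $K$ of such a curve is a compact subset of $U$. The curve is then defined for all times, and $K$ is invariant under the flow of $\eta$. Follow the flow forward from a maximum point of $\Lambda|_K$. By \eqref{three} the function $\Lambda$ cannot decrease, so it stays constant and $\cos\theta\equiv0$. Then $\theta$ is constant along this trajectory, whereas \eqref{ode} gives $\eta(\theta)=-mcr\neq0$.
\end{proof}

\begin{proposition}\label{core}
If \eqref{aligned} holds, then $c>0$ and $M=\partial B_R(0,t_0)$ for some $t_0\in\R$, with $R^2=1/a$.
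\end{proposition}
\begin{proof}
Let $\gamma$ be any maximal integral curve of $\eta$ in $U$. By Lemma \ref{lemaxis}, its closure contains a point $(0,t_*)\in M\cap L_v$. The function $\varphi$ is constant along $\gamma$ and tends to $0$ as $r\to0$, so it vanishes on $\gamma$. By \eqref{three}, $h=\psi/a$ is then constant along $\gamma$. Thus on all of $U$
\begin{equation}\label{sphere}
\cos\theta=ar^2,\quad\sin\theta=a(t-h),\quad\text{and hence}\quad r^4+(t-h)^2=a^{-2}.
\end{equation}
Approaching $(0,t_*)$ with points of $\gamma$, we find that $h=t_*\pm1/a$ on $\gamma$. By Lemma \ref{finite} there are finitely many choices of $t_*$, so the continuous function $h$ takes finitely many values on $U$. The same lemma and $\dim M\geq2$ show that $U$ is connected and dense in $M$. Therefore $h$ is a constant $t_0$, and $M\subseteq\partial B_R(0,t_0)$ with $R^2=1/|a|$.

Being a closed hypersurface, $M$ is both open and closed in this connected sphere, and so equals it. Finally, Example \ref{ex} gives $\cos\theta=r^2/R^2$. Comparing with \eqref{sphere}, we conclude that $a=1/R^2>0$.
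\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first condition in \eqref{aligned} is the hypothesis $S_M\subseteq L_v$. The second is automatic, since $\C z=\C$ when $n=1$ and $z\neq0$. Proposition \ref{core} applies, with $a=c/3$.
\end{proof}

\subsection{The case of $\Hn$, $n\geq2$}

\begin{proof}[Proof of Theorem \ref{mainumb}]
By Proposition \ref{core}, it suffices to verify \eqref{aligned}. Lemma \ref{codazzi} gives $Z(H_M)=0$ for $Z\in\HH^0$. Since $H_M^2=c^2r^2$, it follows that
$$
2\ip{z}{Z}=Z(r^2)=0\qquad\text{for all }Z\in\HH^0 .
$$
Hence $z=w\nu$ on $M\smallsetminus S_M$, where $w=\herm{z}{\nu}$ is smooth and $|w|=r$. Differentiating along a unit vector $Z\in\HH^0$ and using \eqref{umb}, we get $Z=Z(w)\nu+w\lambda Z$, so $w\lambda=1$. Thus $\nu=\lambda z$, which is the second condition in \eqref{aligned} at non-characteristic points. Moreover $r|\alpha|\leq r|\lambda|=1$, that is,
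\begin{equation}\label{bound}
2r\,|\ip{N}{T}|\leq|\mathcal{P}_HN|\qquad\text{on }M\smallsetminus S_M.
\end{equation}
The set $S_M$ has empty interior in $M$. Indeed, on a relatively open subset of $S_M$ the pull-back of $\omega$ to $M$ would vanish, and so would that of $d\omega$, contradicting $d\omega(X_1,Y_1)=-4$. By continuity, \eqref{bound} holds on all of $M$. At a characteristic point it reads $2r\leq0$. Therefore $S_M\subseteq L_v$, and \eqref{aligned} is proved.
\end{proof}

\subsection{The axially symmetric case}

Call $M$ \emph{cylindrically symmetric} if near each of its points it has a smooth defining function of the form $v(r^2,t)$. For such hypersurfaces we recover \cite[Corollary 3.1]{GMT} without checking umbilicity.

\begin{corollary}
Let $n\geq1$, and let $M\subset\Hn$ be a smooth, closed, connected, cylindrically symmetric hypersurface. If $H_M=cr$ on $M\smallsetminus S_M$ with $c\neq0$, then $c>0$ and $M=\partial B_R(0,t_0)$ for some $t_0\in\R$, with $R=\sqrt{\frac{2n+1}{(2n-1)c}}$.
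\end{corollary}
\begin{proof}
A defining function has nonzero differential, so $v_1+iv_2\neq0$ on $M$. By Example \ref{ex}, at points of $U$ its horizontal gradient is a nonzero complex multiple of $z$. Thus \eqref{aligned} holds, and Proposition \ref{core} applies.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{CKL} W.-C. Chen, W.-T. Kao, C.-K. Lien, \textit{Stable rigidity in the Heisenberg groups}, arXiv:2610.03900.

\bibitem{CCHY16} J.-H. Cheng, H.-L. Chiu, J.-F. Hwang, P. Yang, \textit{Umbilic hypersurfaces of constant sigma-k curvature in the Heisenberg group}, Calc. Var. Partial Differential Equations 55 (2016) 66.

\bibitem{CCHY18} J.-H. Cheng, H.-L. Chiu, J.-F. Hwang, P. Yang, \textit{Umbilicity and characterization of Pansu spheres in the Heisenberg group}, J. Reine Angew. Math. 738 (2018) 203--235.

\bibitem{Fo} G. B. Folland, \textit{A fundamental solution for a subelliptic operator}, Bull. Amer. Math. Soc. 79 (1973) 373--376.

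\bibitem{GV} N. Garofalo, D. Vassilev, \textit{Overdetermined problems in groups of Heisenberg type: conjectures and partial results}, arXiv:2309.12567.

\bibitem{Ga} B. Gaveau, \textit{Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents}, Acta Math. 139 (1977) 95--153.

\bibitem{GMT} C. Guidi, V. Martino, G. Tralli, \textit{A characterization of gauge balls in $\Hn$ by horizontal curvature}, Adv. Calc. Var. (2024), doi:10.1515/acv-2022-0058. Statement numbers refer to arXiv:2207.02181.

\bibitem{KV} A. Kor\'anyi, S. V\'agi, \textit{Singular integrals on homogeneous spaces and some problems of classical analysis}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) 25 (1971) 575--648.

\bibitem{La} E. Lanconelli, \textit{``Potato kugel'' for sub-Laplacians}, Israel J. Math. 194 (2013) 277--283.

\bibitem{LaS} J. P. LaSalle, \textit{Some extensions of Liapunov's second method}, IRE Trans. Circuit Theory 7 (1960) 520--527.

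\bibitem{MT} V. Martino, G. Tralli, \textit{Overdetermined problems for gauge balls in the Heisenberg group}, arXiv:2310.10389.

\bibitem{RR06} M. Ritor\'e, C. Rosales, \textit{Rotationally invariant hypersurfaces with constant mean curvature in the Heisenberg group $\Hn$}, J. Geom. Anal. 16 (2006) 703--720.

\bibitem{RR08} M. Ritor\'e, C. Rosales, \textit{Area-stationary surfaces in the Heisenberg group $\mathbb{H}^1$}, Adv. Math. 219 (2008) 633--671.

\end{thebibliography}
\end{document}
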